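\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ztwo}{\mathbb Z_2}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\renewcommand{\S}{\mathcal S}
\newcommand{\Aut}{\mathrm{Aut}^*}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\inv}{^{-1}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tK}{\widetilde K}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{Galois and $\theta$ Cohomology of Kac--Moody Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
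\maketitle

\section*{Abstract}
Suppose $G$ is a complex Kac--Moody group, attached to an arbitrary generalized Cartan matrix, and $\sigma$ is a real form of $G$. We show that $\sigma$ has a Cartan involution $\theta$, that the Galois cohomology $H^1_\sigma(\Gamma,G)$ is canonically isomorphic to $H^1_\theta(\Ztwo,G)$, and that $G(\R)$ and $G^\theta$ have the same weak homotopy type. For reductive groups the cohomological statement is due to Adams and Adams--Ta\"\i bi. All three results are deduced from statements about arbitrary finite groups of holomorphic and antiholomorphic automorphisms. As applications we extend Cartan's classification of real forms, and Matsuki's correspondence for Cartan subgroups, to Kac--Moody groups of every type.

\section{Introduction}

Suppose $G$ is a minimal Kac--Moody group over $\C$. We place no condition on the generalized Cartan matrix or on the root datum. So $G$ may be a connected reductive group, the polynomial loop group of a simply connected semisimple group, or a group of indefinite type, symmetrizable or not.

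A real form of $G$ is an antiholomorphic involution $\sigma$, and we put $G(\R)=G^\sigma$. Among the real forms are the compact ones (see Section \ref{s:prelim}). A holomorphic involution $\theta$ is a \emph{Cartan involution} for $\sigma$ if it commutes with $\sigma$ and $\sigma\theta$ is a compact form. The identity counts as an involution. Write $H^1_\sigma(\Gamma,G)$ for the cohomology of $\Gamma=\mathrm{Gal}(\C/\R)$ acting through $\sigma$, and $H^1_\theta(\Ztwo,G)$ for that of $\Ztwo$ acting through $\theta$.

Adams \cite{adams} proved that these two pointed sets are isomorphic when $G$ is connected and reductive. Adams and Ta\"\i bi \cite{AT} removed the connectedness assumption. We remove the assumption that $G$ is finite dimensional.

\begin{theorem}\label{t:main}
Suppose $\sigma$ is a real form of a Kac--Moody group $G$. Then $\sigma$ has a Cartan involution. Let $\theta$ be any one, and let $K=G^{\sigma\theta}$. The inclusion of $K$ in $G$ induces isomorphisms of finite pointed sets
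$$
H^1_\sigma(\Gamma,G)\overset\simeq\longleftarrow H^1_\sigma(\Gamma,K)=H^1_\theta(\Ztwo,K)\overset\simeq\longrightarrow H^1_\theta(\Ztwo,G).
$$
Moreover the inclusions $G(\R)\supset K^\sigma=K^\theta\subset G^\theta$ are weak homotopy equivalences. In particular $\pi_0(G(\R))\simeq\pi_0(G^\theta)$.
\end{theorem}

Since $\sigma$ and $\theta$ agree on $K$, this follows by applying the next result to $\langle\sigma\rangle$ and to $\langle\theta\rangle$.

\begin{theorem}\label{t:finite}
Suppose a finite group $F$ acts on $G$ by automorphisms, each of which is holomorphic or antiholomorphic.
\begin{enumerate}
\item[(a)] Some compact form commutes with $F$. If two such forms are $G$-conjugate, they are $G^F$-conjugate. If the simple roots are linearly independent, all compact forms are $G$-conjugate.
\end{enumerate}
Let $\omega$ be a compact form commuting with $F$, and let $K=G^\omega$.
\begin{enumerate}
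\item[(b)] The map $H^1(F,K)\to H^1(F,G)$ is a bijection of finite sets.
\item[(c)] The inclusion $K^F\subset G^F$ is a weak homotopy equivalence.
\end{enumerate}
\end{theorem}

Disconnected groups are treated in Remark \ref{r:disconnected}. Part (a) implies that real forms are classified by holomorphic involutions (Corollary \ref{c:cartan}). We also compare Cartan subgroups on the two sides (Proposition \ref{p:matsuki}), and compute some examples in Section \ref{s:examples}.

For Lie groups with finitely many components, (b) is a theorem of An, Liu and Wang \cite{ALW}, who allow $F$ to be compact. For Kac--Moody algebras the earlier work concerns the classification of real forms, which corresponds to the adjoint group. In the symmetrizable case, automorphisms of finite order and compact forms commuting with an involution were studied by Rousseau \cite{rousseau} and Kac--Wang \cite{KW}. The almost split forms, and their correspondence with involutions, are treated in \cite{rousseau}, \cite{BBBR}. The almost compact forms of affine algebras were classified in \cite{BR}. Heintze and Gro\ss\ \cite{HG} proved existence and uniqueness of Cartan decompositions for affine algebras, using the loop realization. We know of no earlier proof of uniqueness for almost compact forms of indefinite type. Chen and Yi \cite{CY} recently compared the $\sigma$ and $\theta$ pictures for untwisted loop groups and involutions acting by $t\mapsto\pm t$, in the form of a Matsuki duality. For the homotopy type of split real groups see \cite[Appendix A]{HK}.

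The finite dimensional theory rests on the polar decomposition of $G$, which fails whenever the Weyl group is infinite \cite{horn}. Instead we cover $G/K$ by finite dimensional homogeneous spaces, indexed by the product of the two buildings of $G$. The classical theory applies to each piece, and convexity in the building ties the pieces together. The use of fixed points in the twin building comes from \cite{rousseau} and \cite{remy}. For (c) we filter the building by codistance, an idea of Devillers and M\"uhlherr \cite{DM}, and then use a homotopy decomposition of the kind found in \cite{kitchloo}.

\section{Preliminaries on Kac--Moody Groups}\label{s:prelim}

See \cite{remy} or \cite{marquis} for the basic theory. Fix a generalized Cartan matrix indexed by a finite set $S$, and a root datum for it, with complex torus $T$, simple roots $\alpha_i$ and simple coroots $\alpha_i^\vee$. Let $G$ be the group of complex points of the corresponding Tits functor. It is generated by $T$ and the root subgroups $U_\alpha$, for $\alpha$ a real root. Let $x_{\pm i}:\C\to U_{\pm\alpha_i}$ be the parametrizations coming from a homomorphism $SL(2,\C)\to G$.

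We have the subgroups $B^\pm=TU^\pm$ and $N=\mathrm{Norm}_G(T)$, and the Weyl group $W=N/T$ with length function $\ell$. We identify $S$ with the set of simple reflections. For $J\subset S$ let $P_J^\pm=B^\pm W_JB^\pm$ and $L_J=P_J^+\cap P_J^-$. If $W_J$ is finite, $L_J$ is a connected reductive group. The Birkhoff decomposition identifies $P_J^+\backslash G/P_{J'}^-$ with $W_J\backslash W/W_{J'}$. The center of $G$ is $Z=\bigcap_i\ker\alpha_i$. Let $A\subset T$ be the vector group generated by the images of $\R_{>0}$ under the cocharacters of $T$.

\subsection*{Automorphisms and compact forms}

An automorphism $\phi$ of $G$ is \emph{standard holomorphic} if it restricts to a holomorphic automorphism of $T$ and
$$
\phi(x_{\pm i}(z))=x_{\pm\epsilon_i\pi(i)}(c_i^{\pm1}z).
$$
Here $\pi$ is an automorphism of the Cartan matrix, $c_i\in\C^*$, and $\epsilon_i=\pm1$ is constant on each component of the diagram. Define \emph{standard antiholomorphic} in the same way, with $\phi|_T$ antiholomorphic and $\bar z$ in place of $z$ on the right. An automorphism is \emph{holomorphic} or \emph{antiholomorphic} if it is the product of an inner automorphism and a standard one of that sort. Together these form a group $\Aut(G)$.

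For reductive $G$ these are the usual notions. If the matrix is indecomposable and symmetrizable and $G$ is adjoint, $\Aut(G)$ is the group of all linear and antilinear automorphisms of the derived Kac--Moody algebra \cite{PK}, \cite{KW}.

For $r\in\R_{>0}^S$ let $\omega_r$ be the involution which restricts to the compact real form of $T$ and satisfies
$$\omega_r(x_{\pm i}(z))=x_{\mp i}(-r_i^{\pm1}\bar z).$$

\begin{definition}
A compact form of $G$ is a $G$-conjugate of some $\omega_r$.
\end{definition}

When one compact form $\omega$ is given we always arrange, by conjugating and rescaling the $x_{\pm i}$, that $\omega=\omega_1$. We write $K=G^\omega$. Then $K\cap L_J$ is a compact real form of $L_J$ when $W_J$ is finite. The corresponding facts in rank one, together with the Bruhat decomposition, give
$$
N=(N\cap K)T,\qquad G=KAU^\pm=U^\pm AK.
$$

\begin{lemma}\label{l:compact}
Let $\mathfrak a=\{(\log\alpha_i(a))_i\mid a\in A\}\subset\R^S$. The map $\omega_r\mapsto\log r$ identifies the set of $G$-conjugacy classes of compact forms with $\R^S/\mathfrak a$, and $\Aut(G)$ acts on this set by affine maps. The stabilizer of $\omega$ in $G$ is $K\times(A\cap Z)$.
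\end{lemma}

\begin{proof}
Conjugation by $a\in A$ multiplies $r_i$ by $\alpha_i(a)^{-2}$. Suppose $g$ conjugates $\omega_r$ to $\omega_{r'}$. Write $g=uak$ with $u\in U^+$, $a\in A$ and $\omega_r(k)=k$. Then $u$ conjugates some $\omega_{r''}$ to $\omega_{r'}$. Both of these send $B^+$ to $B^-$, so $u$ normalizes $B^-$, and therefore $u=1$. This gives the conjugacy classes and the stabilizer. The defining formulas show that a standard automorphism permutes the $\omega_r$, and acts affinely on $\log r$.
\end{proof}

Note that $\mathfrak a=\R^S$ exactly when the simple roots are linearly independent.

\subsection*{The building}

Let $S_0$ be the union of the components of $S$ of finite type. Let $\S$ be the poset of subsets $J\supset S_0$ with $W_J$ finite, and let $\T=\S\times\S$. For a \emph{type} $\tau=(J,J')\in\T$ put
$$
X_\tau=G/P_J^+\times G/P_{J'}^-,\qquad \X=\coprod_{\tau\in\T}X_\tau.
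$$
Order $\X$ by inclusion of cosets. This is the poset of spherical residues in the product of the positive and negative buildings of $S\setminus S_0$. If $G$ is reductive it is a point.

We have $\X=\prod\X_{I,\pm}$, the product over the components $I$ of infinite type and the two signs. The factor $\X_{I,\pm}$ is the set of conjugates of the subgroups $P^\pm_{J\cup(S\setminus I)}$, where $J\subset I$ and $W_J$ is finite. These sets of subgroups are disjoint, and $\Aut(G)$ permutes them. So $\Aut(G)$ acts on $\X$, by automorphisms of the building which may permute the types.

Each $x\in X_\tau$ is $G$-conjugate to a unique point
$$x_{\tau,w}=(P_J^+,wP_{J'}^-)$$
with $w$ of minimal length in $W_JwW_{J'}$. Write $w(x)=w$. The \emph{core} of $x$ is the type
$$
(J_0,J_0'),\qquad J_0=J\cap wJ'w\inv,\quad J_0'=w\inv J_0w.
$$
We use the following two known facts.

\begin{enumerate}
\item[(B1)] \emph{If a finite group $F$ acts through $\Aut(G)$, the poset $\X^F$ is nonempty and connected.}

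Indeed the realization of $\X$ is a complete CAT(0) space on which building automorphisms act isometrically \cite{davis}. So the fixed set of $F$, which is the realization of $\X^F$, is nonempty and convex.

\item[(B2)] \emph{The stabilizer $G_x$ of $x=x_{\tau,w}$ is a connected linear algebraic group, with Levi factor $L_{J_0}$. Its unipotent radical is the product of the finitely many root subgroups contained in $G_x$ and not in $L_{J_0}$.}

See \cite[Chapters 6 and 10]{remy} and \cite[Proposition 3.6]{CM}.
\end{enumerate}
In particular the product of $T$ and the root subgroups gives a chart at the identity of $G_x$. So each $\phi\in\Aut(G)$ restricts to an isomorphism of real Lie groups $G_x\to G_{\phi(x)}$, for all $x\in\X$.

\section{Bounded Subgroups}\label{s:bounded}

Fix a compact form $\omega$. Let $\Sigma\subset\X$ be the standard apartment, which consists of the points $(vP_J^+,v'P_{J'}^-)$ with $v,v'\in W$. Define
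$$M=K\cdot\Sigma\subset\X.$$

\begin{lemma}\label{l:M}\
\begin{enumerate}
\item[(a)] Every $G$-orbit on $\X$ meets $M$ in exactly one $K$-orbit.
\item[(b)] If $x\in M$ then $K_x=K\cap G_x$ is a maximal compact subgroup of $G_x$. For $x=x_{\tau,w}$ it equals $K\cap L_{J_0}$.
\item[(c)] If $x\in M$ and $x\le y$ then $y\in M$. The set $M$ contains $\X^\omega$, and is stable under every $\phi\in\Aut(G)$ commuting with $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of $\Sigma$ is conjugate under $N\cap K$ to some $x_{\tau,w}$. This proves (a).

For (b) we may take $x=x_{\tau,w}$. Since $\omega(P_J^+)=P_J^-$, the group $K_x$ lies in $Q=L_J\cap G_x$. This contains the Borel subgroup of $L_J$ whose roots are those $\alpha$ with $w\inv\alpha<0$, so it is parabolic in $L_J$. By (B2) its Levi factor containing $T$ is $L_{J_0}$. As $\omega$ sends each root to its negative, $Q\cap\omega(Q)=L_{J_0}$. Hence $K_x=K\cap L_{J_0}$, which is maximal compact in $G_x$ by (B2).

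The first claim in (c) holds for $\Sigma$, hence for $M$. A point fixed by $\omega$ has the form $(gP_J^+,\omega(g)P_J^-)$, and by the Iwasawa decomposition we can take $g\in K$. So $\X^\omega$ is the union of the $K$-orbits of the points $x_J=(P_J^+,P_J^-)$, and lies in $M$.

Suppose $\phi$ commutes with $\omega$. Let $x_0=x_{S_0}$. Then $\phi(x_0)$ is minimal and fixed by $\omega$, so it equals $kx_0$ for some $k\in K$. Standard automorphisms fix $x_0$, and $G_{x_0}=L_{S_0}$. Therefore
\begin{equation}\label{e:phi}
\phi=\inn(k)\circ\inn(l)\circ\phi_0\qquad(k\in K,\ l\in L_{S_0},\ \phi_0\text{ standard}).
\end{equation}
Now $\phi_0$ preserves $\Sigma$ and $l$ acts trivially on $\Sigma$. So $\phi(\Sigma)=k\Sigma$, and $\phi(M)=M$.
\end{proof}

\begin{definition}
A \emph{finite extension} of $G$ is a group $\tG$ containing $G$ as a normal subgroup of finite index, and acting on it by conjugation through $\Aut(G)$. A subgroup $\tK\subset\tG$ is \emph{unitary} for $\omega$ if $\tK G=\tG$, $\tK\cap G=K$, and the action of $\tK$ on $G$ commutes with $\omega$.
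\end{definition}

Fix such a pair, and let $\Omega=\tG/\tK=G/K$. For $x\in\X$ define
$$
\Omega_x=\{g\tK\in\Omega\mid g\inv x\in M\}.
$$
This is well defined by Lemma \ref{l:M}(c), and
\begin{equation}\label{e:monotone}
\Omega_{gx}=g\Omega_x\quad(g\in\tG),\qquad\qquad x\le y\ \Rightarrow\ \Omega_x\subset\Omega_y.
\end{equation}
By Lemma \ref{l:M}(a), $\Omega_x$ is a single $G_x$-orbit. We give it the resulting manifold structure. If $F\subset\tG$, write $G^F$ for the centralizer of $F$ in $G$, and similarly for subgroups of $G$.

We recall the theorem of Cartan, Malcev, Iwasawa and Mostow \cite[Chapter XV, Theorem 3.1]{hochschild}. Suppose $H$ is a Lie group with finitely many components and $C$ is a maximal compact subgroup. Then every compact subgroup is conjugate into $C$. Moreover there are $\mathrm{Ad}(C)$-stable subspaces $E_1,\dots,E_m$ of the Lie algebra such that
$$(e_1,\dots,e_m)\mapsto\exp(e_1)\cdots\exp(e_m)\,C$$
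is a diffeomorphism $\prod E_j\to H/C$.

\begin{proposition}\label{p:local}
Suppose $F\subset\tG$ is finite and $x\in\X^F$. Then $\Omega_x^F$ is nonempty and contractible, and $G_x^F$ acts transitively on it.
\end{proposition}

\begin{proof}
After conjugating we may assume $x\in M$. The stabilizer $\tG_x$ is a Lie group with identity component $G_x$ and finitely many components. It acts on $\Omega_x$, and $G_x$ is already transitive, so $\tG_x=G_x\tK_x$. By Lemma \ref{l:M}(b), $\tK_x$ is a maximal compact subgroup of $\tG_x$, and $\Omega_x=\tG_x/\tK_x$.

Conjugating by $G_x$, we may assume $F\subset\tK_x$. The diffeomorphism above is then $F$-equivariant, and identifies $\Omega_x^F$ with $\prod E_j^F$. Finally $\exp(E_j^F)\subset G_x^F$.
\end{proof}

\section{Cohomology of Kac--Moody Groups}\label{s:G}

\begin{theorem}\label{t:fixed}
Suppose $\tK$ is a unitary subgroup of a finite extension $\tG$, and $F\subset\tG$ is finite. Then $(\tG/\tK)^F$ is nonempty, and is a single $G^F$-orbit.
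\end{theorem}

\begin{proof}
We first claim that $\Omega^F$ is the union of the sets $\Omega_x^F$ for $x\in\X^F$. Suppose $F$ fixes $g\tK$. Then $g\inv Fg\subset\tK$, so its image in $\Aut(G)$ commutes with $\omega$, and together they generate a finite group. By (B1) this group fixes some $y\in\X$, and $y\in M$ by Lemma \ref{l:M}(c). Then $x=gy$ is fixed by $F$ and $g\tK\in\Omega_x$. This proves the claim.

By Proposition \ref{p:local}, each $\Omega_x^F$ is nonempty and lies in a single $G^F$-orbit. By \eqref{e:monotone}, comparable elements of $\X^F$ give the same orbit. Since $\X^F$ is nonempty and connected, exactly one orbit occurs.
\end{proof}

\begin{lemma}\label{l:exist}
Every finite extension $\tG$ has a unitary subgroup, for some compact form.
\end{lemma}

\begin{proof}
The finite group $\tG/G$ acts affinely on the space $\R^S/\mathfrak a$ of Lemma \ref{l:compact}, so it fixes the class of some $\omega$. Let $H$ be the stabilizer of $\omega$ in $\tG$. Then $HG=\tG$, $H$ normalizes $K$, and $H\cap G=K\times(A\cap Z)$. So $H/K$ is an extension of the finite group $\tG/G$ by the real vector space $A\cap Z$. Such an extension splits. Take for $\tK$ the preimage of a complement.
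\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}(a) and (b)]
Let $\tG=G\rtimes F$. It has a unitary subgroup by Lemma \ref{l:exist}, and by Theorem \ref{t:fixed} some conjugate of this contains $F$. So $F$ commutes with a compact form. Let $\omega$ be any such form, and from now on take $\tK=K\rtimes F$.

Suppose $F$ also commutes with the conjugate of $\omega$ by $g\in G$. By Lemma \ref{l:compact}, $F$ preserves the subset $g(A\cap Z)K/K$ of $G/K$. This is an affine space under $A\cap Z$, on which $F$ acts affinely, so it contains a fixed point. By Theorem \ref{t:fixed} that point is $hK$ with $h\in G^F$. Then $h$ and $g$ take $\omega$ to the same compact form. The last assertion of (a) is part of Lemma \ref{l:compact}.

For (b), attach to a cocycle $c:F\to G$ the finite subgroup $F_c=\{c_ff\mid f\in F\}$ of $\tG$. It fixes $gK$ if and only if the cohomologous cocycle $g\inv c_f\,f(g)$ has values in $K$. So the existence of a fixed point gives surjectivity.

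Suppose $c$ and $c'_f=g\inv c_f\,f(g)$ both have values in $K$. Then $F_c$ fixes both $K$ and $gK$. By Theorem \ref{t:fixed}, $g=hk$ where $k\in K$ and $h$ centralizes $F_c$, that is, $h\inv c_f\,f(h)=c_f$. Hence $c'_f=k\inv c_f\,f(k)$. This gives injectivity.

Finally, if $c$ has values in $K$ then $F_c$ fixes a point of $\X^\omega$, by (B1). So $F_c$ is $K$-conjugate into one of the finitely many compact Lie groups $\tK_{x_J}$. There are only finitely many homomorphisms from $F$ to a compact Lie group, up to conjugation by its identity component. Therefore $H^1(F,K)$ is finite.
\end{proof}

\begin{remark}\label{r:disconnected}
Suppose $G'$ is a finite extension of $G$, and $F$ acts on $G'$, preserving $G$ and acting on it through $\Aut(G)$. As above, $G'\rtimes F$ has a unitary subgroup $\tK$ containing $F$. Put $K'=\tK\cap G'$. The formula $\omega(kg)=k\omega(g)$, for $k\in K'$ and $g\in G$, extends $\omega$ to an involution of $G'$ which commutes with $F$ and has fixed group $K'$. The proof of (b) shows, without change, that $H^1(F,K')\simeq H^1(F,G')$. So the isomorphism of Theorem \ref{t:main} also holds for $G'$. For reductive $G$ this is the main theorem of \cite{AT}.
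\end{remark}

\section{Real Forms and Conjugacy of Cartan Subgroups}\label{s:cartans}

\begin{corollary}\label{c:cartan}
Suppose the simple roots are linearly independent, for example that $G$ is adjoint. Then the Cartan involution of a real form is unique up to conjugation by $G(\R)$. Passing to the Cartan involution gives a bijection
$$
\{\text{real forms of }G\}/G\longleftrightarrow\{\text{holomorphic involutions of }G\}/G.
$$
The same holds for conjugacy under the group of all holomorphic automorphisms.
\end{corollary}

\begin{proof}
Uniqueness is Theorem \ref{t:finite}(a) for $F=\langle\sigma\rangle$. It shows that classes of real forms correspond to classes of commuting pairs $(\sigma,\omega)$, with $\omega$ compact. Taking $F=\langle\theta\rangle$, classes of holomorphic involutions correspond to classes of commuting pairs $(\theta,\omega)$. The two kinds of pair are matched by $\theta=\sigma\omega$. The resulting bijection commutes with holomorphic automorphisms.
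\end{proof}

By the description of $\Aut(G)$ in Section \ref{s:prelim}, this classifies the real forms of the derived Kac--Moody algebra of any indecomposable symmetrizable matrix in terms of linear involutions. The almost compact forms are included.

By a Cartan subgroup we mean a conjugate of $T$. The root datum is again arbitrary. For Cartan subalgebras of almost split forms, and of affine almost compact forms, see \cite{BR2}.

\begin{proposition}\label{p:matsuki}
Suppose $\theta$ is a Cartan involution for $\sigma$. Then the $G(\R)$-classes of $\sigma$-stable Cartan subgroups correspond canonically and bijectively to the $G^\theta$-classes of $\theta$-stable Cartan subgroups.
\end{proposition}

\begin{proof}
Let $\omega=\sigma\theta$, let $F$ be $\langle\sigma\rangle$ or $\langle\theta\rangle$, and let $\mathcal C$ be the set of $K$-conjugates of $T$. By \eqref{e:phi}, and conjugacy of maximal tori in $K\cap L_{S_0}$, the set $\mathcal C$ is $F$-stable. So $F$ acts on
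$$
\{(H,gK)\mid g\inv Hg\in\mathcal C\}\simeq G/(N\cap K).
$$
Consider the $G^F$-orbits on the $F$-fixed points of this set.

The fibers of the projection to $H$ are affine spaces $N/(N\cap K)\simeq A$. If $H$ is $F$-stable then $F$ acts affinely on its fiber, so the fixed points form one orbit of $H^F$. Hence our orbits correspond to the $G^F$-classes of $F$-stable Cartan subgroups. On the other hand, projecting to $G/K$ and using Theorem \ref{t:fixed}, they correspond to $\mathcal C^F/K^F$. Since $\omega$ acts trivially on $K$ and on $\mathcal C$, this last set is the same for $\sigma$ and for $\theta$.
\end{proof}

\section{The Homotopy Type of $G(\R)$}\label{s:homotopy}

We now prove Theorem \ref{t:finite}(c). Throughout, $F$ is finite and commutes with $\omega$, and we use Section \ref{s:bounded} with $\tG=G\rtimes F$ and $\tK=K\rtimes F$. The words ``equivalence'' and ``contractible'' are meant in the weak sense. Homotopy colimits and homotopy orbits are formed from singular complexes.

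Give $G$ its analytic topology \cite[Sections 7.1, 7.3 and 7.4]{kumar}. The flag varieties $G/P_J^\pm$ are the direct limits of their Schubert varieties, $U^\pm$ is identified with its open orbit in $G/B^\mp$, and $G$ is a Hausdorff topological group in which $U^+\times T\times U^-$ is open. (Kumar fixes one root datum. The flag varieties and $U^\pm$ do not depend on it. In general $G$ is the quotient of $G_{\rm sc}\rtimes T$ by a central torus, where $G_{\rm sc}$ is the derived group of Kumar's, and we use the quotient topology.) Elements of $\Aut(G)$ are continuous, as are the inclusions $G_x\subset G$. For $J\in\S$ the group $L_J$ has its usual topology.

Let $O_J\simeq G/L_J$ be the open $G$-orbit in $X_{(J,J)}$. We need the following facts from the same reference.

\begin{enumerate}
\item[(T1)] The orbit maps $K\to G/P_J^\pm$ and $G\to O_J$ have local sections. This follows from the topological Iwasawa decomposition and the description of the open cell.
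\item[(T2)] The variety $G/P_J^-$ embeds in the projective space of an integrable lowest weight module, whose lowest weight line has stabilizer $P_J^-$. The open $P_J^+$-orbit is the locus where the lowest weight coordinate is nonzero.
\end{enumerate}

In the Bruhat order we have $\bigcup_{v\le w}B^+vB^-=\bigcup_{v\le w}B^+vB^+B^-$, and this set is open. Consequently
\begin{equation}\label{e:open}
\{x\in X_\tau\mid w(x)\le w\}\text{ is open in }X_\tau.
\end{equation}

The $G$-orbits on $\X$ are indexed by triples $(J,J',w)$. An element of $F$ acts on these by a diagram automorphism, followed on some components by the exchange $(J,J',w)\mapsto(J',J,w\inv)$. The operations on triples used below are defined component by component, and are symmetric under this exchange. So they commute with $F$.

We say $F$ \emph{preserves signs} if it permutes the factors $\X_{I,+}$ among themselves. In general, the diagram of spaces $\tau\mapsto X_\tau^F$ on $\T^F$ decomposes as
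\begin{equation}\label{e:product}
\X^F=\prod_{(I,\epsilon)}\X_{I,\epsilon}^{F_{I,\epsilon}}.
\end{equation}
Here $(I,\epsilon)$ runs over representatives of the $F$-orbits on the factors, and $F_{I,\epsilon}$ is the stabilizer. The factor $\X_{I,\epsilon}$ consists of the flag varieties of sign $\epsilon$ of the Kac--Moody group generated by the root subgroups of $I$. On that group $F_{I,\epsilon}$ preserves signs.

\subsection*{Three lemmas}

\begin{lemma}\label{l:sections}
Suppose a topological group $H$ acts transitively on a space $Y$, and $F$ acts compatibly on both. Assume the stabilizers are Lie groups and the orbit maps have local sections. Then the $H^F$-orbits on $Y^F$ are open, and their orbit maps have local sections.

Moreover, for $\tau_0\le\tau$ in $\T^F$, the map $X_{\tau_0}^F\to X_\tau^F$ is locally trivial with compact fibers.
\end{lemma}

\begin{proof}
Let $y\in Y^F$, and let $s$ be a local section with $s(y)=1$. For $y'\in Y^F$ near $y$, the cocycle $f\mapsto s(y')\inv f(s(y'))$ has values in $H_y$ and is close to $1$. Since $H^1(F,\mathrm{Lie}\,H_y)=0$, Weil's rigidity theorem \cite{weil} writes it as $b(y')f(b(y'))\inv$, with $b(y')\in H_y$ continuous in $y'$. Then $sb$ is a local section with values in $H^F$.

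For the last claim, \eqref{e:product} reduces us to a map $(G/P^\pm_{J_1})^F\to(G/P^\pm_J)^F$ with $F$ preserving signs. By (T1) and the first claim, the base has local sections into $K^F$, and these trivialize the map. The fibers are closed subsets of a flag manifold of $L_J$.
\end{proof}

\begin{lemma}\label{l:excision}
Suppose $\bar E\to Y$ is locally trivial with compact Hausdorff fibers, $E\subset\bar E$ is open, and $Y'\subset Y$ is open. Let $E'=E|_{Y'}$. If the fibers of $E$ over $Y\setminus Y'$ are contractible, then $Y$ is the homotopy pushout of $Y'\leftarrow E'\to E$.
\end{lemma}

\begin{proof}
Form the fiberwise cone on $\bar E$, with vertex at height $1$. It is locally trivial over $Y$. Let $C_1=E\times[0,1)$, let $C_2$ be the part of the cone over $Y'$, and let $C=C_1\cup C_2$. These are open subsets of the cone. So $C\to Y$ is a Serre microfibration, and its fibers are contractible. Such a map is a Serre fibration \cite[Lemma 2.2]{weiss}, hence an equivalence. Finally, $C$ is the homotopy pushout of its open cover by $C_1\simeq E$ and $C_2\simeq Y'$, and $C_1\cap C_2\simeq E'$.
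\end{proof}

\begin{lemma}\label{l:fiber}
Suppose $x\in\X^F$ has core $\tau_0$. Let
$$\mathcal F=\{y\in X_{\tau_0}\mid y\le x,\ w(y)=w(x)\}.$$
Then $\mathcal F^F$ is contractible.
\end{lemma}

\begin{proof}
Let $w=w(x)$ and let $\tau$ be the type of $x$. The set $\mathcal F$ is the fiber over $x$ of the map of orbits $Gx_{\tau_0,w}\to Gx_{\tau,w}$, so $G_x$ is transitive on it. By Lemma \ref{l:M}(b), $x_{\tau_0,w}$ and $x_{\tau,w}$ have the same stabilizer in $K$. It follows that the sets $\Omega_y$, for $y\in\mathcal F$, partition $\Omega_x$.

This gives a $G_x^F$-equivariant map $\Omega_x^F\to\mathcal F^F$ with fibers $\Omega_y^F$. By Proposition \ref{p:local} it is surjective, its source is homogeneous, and its source and fibers are contractible. The space $\mathcal F^F$ is locally compact by \eqref{e:open}. So this is a map of homogeneous spaces of the Lie group $G_x^F$, hence a fiber bundle, and the base is contractible.
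\end{proof}

\subsection*{Retracting to the open orbits}

Let $\S^F$ be the set of $J\in\S$ such that $(J,J)\in\T^F$.

\begin{proposition}\label{p:open}
The natural map
$$\hocolim_{J\in\S^F}O_J^F\longrightarrow\hocolim_{\tau\in\T^F}X_\tau^F$$
is an equivalence.
\end{proposition}

\begin{proof}
Define the \emph{label} of $x$ to be the pair consisting of $w(x)$ and the core $(J_0,J_0')$ of $x$. If $x\le y$, then either $\ell(w(y))<\ell(w(x))$, or $w(y)=w(x)$ and the core of $y$ contains that of $x$.

List the labels with $w\ne1$ which occur in $\X^F$ by increasing $\ell(w)$, and for fixed $\ell(w)$ by decreasing $|J_0|$. Let $Y^n_\tau$ be the set of $x\in X_\tau^F$ such that $w(x)=1$ or the label of $x$ is among the first $n$. By the previous paragraph $Y^n$ is a diagram on $\T^F$. By \eqref{e:open} the $Y^n_\tau$ are open, and they exhaust $X_\tau^F$.

First consider $Y^0$. A point of $Y^0_{(J,J')}$ has core $(J\cap J',J\cap J')$. By Lemmas \ref{l:sections}, \ref{l:fiber} and \ref{l:excision} (the last with $Y'=\emptyset$), the map $O^F_{J\cap J'}\to Y^0_{(J,J')}$ is an equivalence. The map $(J,J')\mapsto J\cap J'$ is right adjoint to the diagonal $\S^F\to\T^F$, so it is homotopy cofinal. Therefore $\hocolim O_J^F\to\hocolim Y^0$ is an equivalence.

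It remains to show that $\hocolim Y^{n-1}\to\hocolim Y^n$ is an equivalence for $n\ge1$. Write $Y'=Y^{n-1}$ and $Y=Y^n$. Let $(w,\tau_0)$ be the $n$th label, with $\tau_0=(J_0,J_0')$. Let
$$
D=\{s\in S\mid\ell(sw)<\ell(w)\},\qquad D'=\{s\in S\mid\ell(ws)<\ell(w)\}.
$$
These are nonempty. For $\tau=(J,J')\ge\tau_0$ put
$$
J_1=\{s\in J\setminus D\mid w\inv sw\in J'\},\qquad J_1'=w\inv J_1w.
$$
Then $J_1\supset J_0$ and $J_1'\cap D'=\emptyset$. Let $\mathcal U=\{\tau\in\T^F\mid\tau\ge\tau_0\}$. Let $\mathcal L\subset\mathcal U$ be the upward closed set of $\tau$ for which
$$J\cap D\ne\emptyset,\quad\text{or}\quad J'\cap D'\ne\emptyset,\quad\text{or}\quad J_1\ne J_0.$$
The label $(w,\tau_0)$ can occur in $X_\tau^F$ only if $\tau\in\mathcal U\setminus\mathcal L$. For such $\tau$, a point of $Y_{\tau_0}$ has this label if and only if its image in $Y_\tau$ does.

Define a diagram $E$ by $E_\tau=Y_{\tau_0}$ for $\tau\in\mathcal U$, and $E_\tau=\emptyset$ otherwise. It maps to $Y$. Let $E'$ be the preimage of $Y'$. Then
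$$
E'_\tau=Y_{\tau_0}\quad(\tau\in\mathcal L),\qquad E'_\tau=Y'_{\tau_0}\quad(\tau\in\mathcal U\setminus\mathcal L).
$$
The fiber of $E_\tau$ over a point of $Y_\tau\setminus Y'_\tau$ is the space $\mathcal F^F$ of Lemma \ref{l:fiber}. By Lemmas \ref{l:sections} and \ref{l:excision}, $Y_\tau$ is the homotopy pushout of $Y'_\tau\leftarrow E'_\tau\to E_\tau$ for every $\tau$. So it suffices to show that
$$
\hocolim E'=(Y'_{\tau_0}\times|\mathcal U|)\cup(Y_{\tau_0}\times|\mathcal L|)\longrightarrow Y_{\tau_0}\times|\mathcal U|=\hocolim E
$$
is an equivalence. The poset $\mathcal U$ has a least element, so we only need $\mathcal L$ to be contractible.

The group $W_{J_1\cup D}$ is finite. To see this, let $v$ and $v'$ be the longest elements of $W_{J_1}$ and $W_{J_1'}$. Then $vw=wv'$, and lengths add in both products. So every element of $J_1\cup D$ is a left descent of $vw$, and the left descents of an element generate a finite group. Likewise $W_{J_1'\cup D'}$ is finite. Thus each term of
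$$
(J,J')\ \ge\ \bigl(J_1\cup(J\cap D),\,J_1'\cup(J'\cap D')\bigr)\ \le\ (J_1\cup D,\,J_1'\cup D')\ \ge\ (J_0\cup D,\,J_0'\cup D')
$$
is an order preserving map $\mathcal L\to\mathcal L$. Comparable maps are homotopic, the first map is the identity, and the last is constant. So $\mathcal L$ is contractible.
\end{proof}

\begin{proposition}\label{p:contractible}
The space $\hocolim_{\tau\in\T^F}X_\tau^F$ is contractible.
\end{proposition}

\begin{proof}
By \eqref{e:product} it is enough to assume that $F$ preserves signs, and to show that
$$Y^\pm=\hocolim_{J\in\S^F}\,(G/P_J^\pm)^F$$
is contractible. Both spaces are nonempty by (B1).

Fix $J\in\S^F$, and let $V\subset G/P_J^-$ be the open $P_J^+$-orbit. By (T1), $O_J=K\times_{K\cap L_J}V$ as a bundle over $G/P_J^+$. For $0<t\le1$ let $d_t$ be the automorphism of $G$ which is trivial on $L_J$ and sends $x_{\pm i}(z)$ to $x_{\pm i}(t^{\pm1}z)$ for $i\notin J$. In the affine coordinates of (T2), $d_t$ multiplies each coordinate by a positive power of $t$. So it extends continuously to $t=0$, and contracts $V$ to its base point.

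Apply $d_t$ in the fibers. This deformation retracts $O_J$ onto a section over $G/P_J^+$. The retraction is $F$-equivariant, because in \eqref{e:phi} the automorphism $\inn(l)\circ\phi_0$ commutes with $d_t$. Hence $O_J^F\to(G/P_J^+)^F$ is an equivalence.

So the composite
$$\hocolim O_J^F\longrightarrow Y^+\times Y^-\longrightarrow Y^+$$
is an equivalence. The first arrow is an equivalence by Proposition \ref{p:open}, and therefore so is the second. Thus $Y^-$ is contractible. By symmetry so is $Y^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}(c)]
Let $Q_J=X_{(J,J)}^\omega$. This is the $K$-orbit of $x_J$, so it equals $M\cap O_J$, and it is homeomorphic to $G/P_J^+$. By Propositions \ref{p:open} and \ref{p:contractible}, $\hocolim_{\S^F}O_J^F$ is contractible. By Proposition \ref{p:contractible}, applied to the group $F\times\langle\omega\rangle$, so is $\hocolim_{\S^F}Q_J^F$. Homotopy orbits commute with homotopy colimits. Hence the map of classifying spaces $BK^F\to BG^F$ is the homotopy colimit of the maps
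\begin{equation}\label{e:borel}
(Q_J^F)_{hK^F}\longrightarrow(O_J^F)_{hG^F}.
\end{equation}
It is enough to show that each of these is an equivalence.

By (T1) and Lemma \ref{l:sections}, the two sides of \eqref{e:borel} are the disjoint unions of the spaces $BK_x^F$ and $BG_x^F$, over representatives $x$ of the respective orbits. To compare the orbits, consider the $G^F$-orbits on
$$\{(x,p)\mid x\in O_J^F,\ p\in\Omega_x^F\}.$$
By Proposition \ref{p:local} they correspond to $O_J^F/G^F$. By Theorem \ref{t:fixed} we may move $p$ to the base point, so they also correspond to $Q_J^F/K^F$. Thus \eqref{e:borel} is a bijection on components. Finally, for $x\in Q_J^F$ the quotient $G_x^F/K_x^F=\Omega_x^F$ is contractible, so $BK_x^F\to BG_x^F$ is an equivalence.
\end{proof}

This completes the proofs of Theorems \ref{t:finite} and \ref{t:main}.

\section{Examples}\label{s:examples}

As in \cite{adams}, it is usually easier to compute on the $\theta$ side. The following extends the formula given there for real forms of equal rank.

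\begin{corollary}\label{c:equalrank}
Suppose $\sigma$ has a Cartan involution of the form $\theta=\inn(t)$ with $t\in T$. Let $z=t^2\in Z$. Then
$$H^1_\sigma(\Gamma,G)\simeq\{h\in T\mid h^2=z\}/W.$$
\end{corollary}

\begin{proof}
The map $g\mapsto gt$ identifies $H^1_\theta(\Ztwo,G)$ with the set of conjugacy classes of $y\in G$ such that $y^2=z$. By (B1), such a $y$ lies in some $G_x$. It is semisimple there, since its square is, so it is conjugate into $T$.

Suppose $h,h'\in T$ are conjugate by $bnb'$, where $b,b'\in B^+$ and $n\in N$. Then $b\inv h'b=n(b'h{b'}\inv)n\inv$ lies in $B^+\cap nB^+n\inv=T\ltimes(U^+\cap nU^+n\inv)$. Comparing components in $T$ gives $h'=nhn\inv$. Now apply Theorem \ref{t:main}.
\end{proof}

\begin{example}
Let $G$ be of type $E_n$, $n\ge6$, with the simple coroots forming a basis of the cocharacter lattice. Let $\sigma$ be a compact form, so $\theta=1$. Then $W$ acts on $\{h\in T\mid h^2=1\}\simeq\mathbb F_2^n$ by symplectic transvections. For a tree containing $E_6$ this action has $2+2^d$ orbits, where $d$ is the corank of the Cartan matrix modulo $2$ \cite{SSVZ}. The Cartan matrix of $E_n$ has determinant $9-n$ and contains that of $E_{n-1}$. So $d=0$ for $n$ even and $d=1$ for $n$ odd, and we obtain the following.

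\medskip
\centerline{\begin{tabular}{|l|c|}
\hline
Group&$|H^1(\Gamma,G)|$\\\hline
compact $E_n$, $n$ even&$3$\\\hline
compact $E_n$, $n$ odd&$4$\\\hline
\end{tabular}}
\medskip

\noindent For $n=6,7,8$ this agrees with the tables of \cite{adams}. For $n=10$ the group is also adjoint, so $E_{10}$ has exactly three conjugacy classes of real forms inner to the compact one.
\end{example}

\begin{thebibliography}{99}

\bibitem{adams} J. Adams, \emph{Galois and $\theta$ cohomology of real groups}, arXiv:1310.7917.

\bibitem{AT} J. Adams and O. Ta\"\i bi, \emph{Galois and Cartan cohomology of real groups}, Duke Math. J. 167 (2018), 1057--1097.

\bibitem{ALW} J. An, M. Liu and Z. Wang, \emph{Nonabelian cohomology of compact Lie groups}, J. Lie Theory 19 (2009).

\bibitem{BBBR} V. Back-Valente, N. Bardy-Panse, H. Ben Messaoud and G. Rousseau, \emph{Formes presque-d\'eploy\'ees des alg\`ebres de Kac--Moody: classification et racines relatives}, J. Algebra 171 (1995), 43--96.

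\bibitem{BR} H. Ben Messaoud and G. Rousseau, \emph{Classification des formes r\'eelles presque compactes des alg\`ebres de Kac--Moody affines}, J. Algebra 267 (2003), 443--513.

\bibitem{BR2} H. Ben Messaoud and G. Rousseau, \emph{Sous-alg\`ebres de Cartan des alg\`ebres de Kac--Moody r\'eelles presque d\'eploy\'ees}, J. Math. Soc. Japan 58 (2006), 1009--1030; \emph{Sous-alg\`ebres de Cartan des alg\`ebres de Kac--Moody affines r\'eelles presque compactes}, J. Lie Theory 17 (2007), 1--25.

\bibitem{CM} P.-E. Caprace and B. M\"uhlherr, \emph{Isomorphisms of Kac--Moody groups which preserve bounded subgroups}, Adv. Math. 206 (2006), 250--278.

\bibitem{CY} T.-H. Chen and L. Yi, \emph{Matsuki duality for loop groups}, arXiv:2604.15712.

\bibitem{davis} M. Davis, \emph{Buildings are CAT(0)}, in Geometry and Cohomology in Group Theory, LMS Lecture Note Series 252, 1998.

\bibitem{DM} A. Devillers and B. M\"uhlherr, \emph{On the simple connectedness of certain subsets of buildings}, Forum Math. 19 (2007), 955--970.

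\bibitem{HK} P. Harring and R. K\"ohl, \emph{Fundamental groups of split real Kac--Moody groups and generalized real flag manifolds}, with appendices by T. Hartnick, J. Gr\"uning and R. K\"ohl, arXiv:1905.13444.

\bibitem{HG} E. Heintze and C. Gro\ss, \emph{Finite order automorphisms and real forms of affine Kac--Moody algebras in the smooth and algebraic category}, Mem. Amer. Math. Soc. 219 (2012).

\bibitem{hochschild} G. Hochschild, \emph{The Structure of Lie Groups}, Holden-Day, 1965.

\bibitem{horn} M. Horn, \emph{Decompositions of Kac--Moody groups}, preprint, 2017.

\bibitem{KW} V. Kac and S. P. Wang, \emph{On automorphisms of Kac--Moody algebras and groups}, Adv. Math. 92 (1992), 129--195.

\bibitem{kitchloo} N. Kitchloo, \emph{Dominant K-theory and integrable highest weight representations of Kac--Moody groups}, Adv. Math. 221 (2009), 1191--1226.

\bibitem{kumar} S. Kumar, \emph{Kac--Moody Groups, their Flag Varieties and Representation Theory}, Progress in Math. 204, Birkh\"auser, 2002.

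\bibitem{marquis} T. Marquis, \emph{An Introduction to Kac--Moody Groups over Fields}, European Math. Soc., 2018.

\bibitem{PK} D. Peterson and V. Kac, \emph{Infinite flag varieties and conjugacy theorems}, Proc. Nat. Acad. Sci. USA 80 (1983), 1778--1782.

\bibitem{remy} B. R\'emy, \emph{Groupes de Kac--Moody d\'eploy\'es et presque d\'eploy\'es}, Ast\'erisque 277 (2002).

\bibitem{rousseau} G. Rousseau, \emph{Almost split $K$-forms of Kac--Moody algebras}, in Infinite Dimensional Lie Algebras and Groups, World Scientific, 1989.

\bibitem{SSVZ} B. Shapiro, M. Shapiro, A. Vainshtein and A. Zelevinsky, \emph{Simply-laced Coxeter groups and groups generated by symplectic transvections}, Michigan Math. J. 48 (2000), 531--551.

\bibitem{weil} A. Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. 80 (1964), 149--157.

\bibitem{weiss} M. Weiss, \emph{What does the classifying space of a category classify?}, Homology Homotopy Appl. 7 (2005), 185--195.

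\end{thebibliography}
\end{document}
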